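\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathcal W}
\newcommand{\Lop}{\mathcal L}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\title[A short solution of Pietsch's problem]{A short solution of Pietsch's problem on singular traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ara\'ujo, Pellegrino, Raposo Jr.\ and Santos recently solved Pietsch's Problem~16 by constructing bounded singular spectral traces on the weak Weyl ideal over all Banach spaces. We give a short proof of their results. The linear term of $(I-wS)(I-wT)(I+w(S+T))$ vanishes, and this forces the determinant of the product to have exponential type. Lindel\"of's theorem on entire functions then shows that partial sums of eigenvalues are additive up to a bounded error.
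\end{abstract}
\maketitle

\section{Introduction and main results}

Problem~16 in Pietsch's list \cite{Pietsch2023} asks for a nonzero trace on the weak Weyl ideal, defined over the class of all Banach spaces. It was solved by Ara\'ujo, Pellegrino, Raposo Jr.\ and Santos \cite{APRS}. We give a shorter proof of their two main theorems, for real and for complex scalars.

Let $X,Y$ be Banach spaces over $\K=\R$ or $\C$, and let $\Lop(X,Y)$ be the space of bounded operators from $X$ to $Y$. The approximation numbers and the Weyl numbers of $T\in\Lop(X,Y)$ are
\begin{align*}
 a_n(T)&=\inf\{\norm{T-F}:F\in\Lop(X,Y),\ \rank F<n\},\\
 x_n(T)&=\sup\{a_n(TA):A\in\Lop(\ell_2,X),\ \norm A\le1\}.
\end{align*}
The \emph{weak Weyl ideal} is the operator ideal with components
\[
 \W(X,Y)=\Big\{T\in\Lop(X,Y):\norm T_\W:=\sup_{n\ge1}nx_n(T)<\infty\Big\}.
\]
It contains the diagonal operator $D$ given by $De_n=e_n/n$, where $(e_n)$ is the unit vector basis of $\ell_2$.

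A \emph{trace} on $\W$ consists of linear functionals $\tau_X\colon\W(X,X)\to\K$, one for each $X$, such that
\[
 \tau_X(BA)=\tau_Y(AB)\qquad(A\in\W(X,Y),\ B\in\Lop(Y,X)).
\]
It is \emph{singular} if it vanishes on finite-rank operators. It is \emph{bounded} if $|\tau_X(T)|\le C\norm T_\W$ with $C$ independent of $X$ and $T$.

Over $\C$, each $T\in\W(X,X)$ is a Riesz operator (Lemma~\ref{lem:transfer}). We list its nonzero eigenvalues as $\lambda_1(T),\lambda_2(T),\ldots$, with algebraic multiplicity and in any order of nonincreasing modulus, and we pad a finite list with zeros. If $X$ is real, we give $X_\C=X+iX$ the norm
\begin{equation}\label{eq:cnorm}
 \norm z=\sup_{\theta\in\R}\norm{\re(e^{i\theta}z)}_X
\end{equation}
and write $T_\C$ for the complex-linear extension of $T$. This extension belongs to $\W$ whenever $T$ does, by \eqref{eq:complexification}. Put
\[
 \mu_n(T)=\begin{cases}\lambda_n(T),&\K=\C,\\ \re\lambda_n(T_\C),&\K=\R,\end{cases}
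 \qquad \sigma_N(T)=\sum_{n=1}^N\mu_n(T).
\]
Let $Z$ be the space of $\K$-valued sequences $(b_k)_{k\ge0}$ with $\sup_k2^k|b_k|<\infty$, and let $I_k=\{2^k,\ldots,2^{k+1}-1\}$. A trace is \emph{spectral} if there is one linear functional $\varphi\colon Z\to\K$ such that, for all $X$ and all $T\in\W(X,X)$,
\[
 \tau_X(T)=\varphi(b(T)),\qquad\text{where } b(T)=\Big(2^{-k}\sum_{n\in I_k}\mu_n(T)\Big)_{k\ge0}.
\]

The following two theorems are the main results of \cite{APRS}. Throughout, $C_0=2\sqrt2\,\mathrm e^2$.

\begin{maintheorem}\label{thm:A}
Over $\R$ and over $\C$, there is a bounded singular spectral trace $\tau$ on $\W$ with $\tau_{\ell_2}(D)=1$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $X$ be a Banach space over $\K$. The class
\[
 \Psi_X(T)=\left[\left(\frac{\sigma_N(T)}{\log N}\right)_{N\ge2}\right]\in\ell_\infty(\K)/c_0(\K)
 \qquad(T\in\W(X,X))
\]
does not depend on the order of eigenvalues of equal modulus. The map $\Psi_X$ is linear and vanishes on finite-rank operators. Moreover,
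\[
 \Psi_X(BA)=\Psi_Y(AB),\qquad \Psi_{\ell_2}(D)=[\mathbf 1],\qquad
 \norm{\Psi_X(T)}\le C_0\norm T_\W
\]
for $A\in\W(X,Y)$, $B\in\Lop(Y,X)$ and $T\in\W(X,X)$.
\end{maintheorem}

For $\K=\R$, the constant obtained in \cite{APRS} is $4C_0$. We deduce both theorems from the estimate
\begin{equation}\label{eq:defect}
 |\sigma_N(S+T)-\sigma_N(S)-\sigma_N(T)|\le C(\norm S_\W+\norm T_\W)\qquad(N\ge1),
\end{equation}
in which $X$ is complex, $S,T\in\W(X,X)$ and $C$ is an absolute constant.

Logarithmic means as a source of singular traces are due to Dixmier \cite{Dixmier}. On Hilbert space, the boundedness of the left side of \eqref{eq:defect} is \cite[Lemma~5.7.5]{LSZ}, in a line of work going back to Kalton \cite{Kalton}. On Banach spaces, \cite{APRS} obtains the bound $o(\log N)$. That proof uses White's spectral trace theorem \cite{White} to show that a regularized determinant of $S+zT$ is holomorphic in two variables. Subharmonicity, mollification and ultralimits then produce a harmonic function of linear growth. The estimate \eqref{eq:defect} itself was first proved by N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite[Theorem~D]{NPS}. They combine the same determinant method with a stability lemma for spherical means on $\C^2$. They also treat the weak entropy ideal, which we do not consider.

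Our proof involves a single function of one variable. With $R=S+T$, we have
\begin{equation}\label{eq:identity}
 (I-wS)(I-wT)(I+wR)=I+K_w,\qquad K_w=w^2(ST-R^2)+w^3STR.
\end{equation}
Since $K_w$ has no linear term, its eigenvalues are $O(|w|^2n^{-2}+|w|^3n^{-3})$. Hence the determinant of $I+K_w$ has exponential type. The reciprocals of its zeros are the nonzero eigenvalues of $S$, $T$ and $-R$. Lindel\"of's theorem \cite{Lindelof} says that the reciprocals of the zeros of such a function have bounded partial sums, and this gives \eqref{eq:defect}. White's theorem, joint holomorphy and the mean-value arguments are not needed.

The ingredients are not new. The regularized determinant, and the fact that products in $\W$ have summable eigenvalues, are already used in \cite{APRS}. The passage from a $2$-summing operator to a Hilbert--Schmidt operator with the same eigenvalues is a classical device of Pietsch (see \cite{Pietsch1987}). Formula \eqref{eq:three} is a case of the product rule for regularized determinants (see \cite{Britz}). Our contribution is to apply Lindel\"of's theorem to the product \eqref{eq:identity}.

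\section{Auxiliary results}

All spaces in this section are complex, and $E(z)=(1-z)e^z$. We quote four classical facts.

\begin{enumerate}
\item[(F1)] Weyl numbers are additive and multiplicative \cite{Pietsch1980,Pietsch1987}:
\[
 x_{m+n-1}(U+V)\le x_m(U)+x_n(V),\qquad x_{m+n-1}(UV)\le x_m(U)x_n(V).
\]
In particular, $\norm{U+V}_\W\le2(\norm U_\W+\norm V_\W)$.

\item[(F2)] Every Riesz operator $U$, and so every operator with compact square, satisfies Pietsch's Weyl inequality \cite{Pietsch1980}:
\[
 |\lambda_{2n}(U)|\le|\lambda_{2n-1}(U)|\le\sqrt2\,\mathrm e\,\big(x_1(U)\cdots x_n(U)\big)^{1/n}.
\]

\item[(F3)] An operator $U\in\Lop(X,Y)$ is \emph{$2$-summing} if $\sum_j\norm{UAe_j}^2$ is bounded uniformly over all contractions $A\colon\ell_2\to X$. These operators form an ideal, and on a Hilbert space they are the Hilbert--Schmidt operators. By Pietsch's factorization theorem, a $2$-summing $U$ can be written as $VJ$, where $H$ is a Hilbert space, $J\colon X\to H$ is $2$-summing and $V\in\Lop(H,Y)$. See \cite[Chapters~2 and~4]{DJT}.

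\item[(F4)] On a Hilbert space, the map $K\mapsto\prod_n(1+\lambda_n(K))$ is continuous on the trace class, and the map $U\mapsto\prod_nE(\lambda_n(U))$ is continuous on the Hilbert--Schmidt class, each class carrying its own norm. See \cite[Chapter~IV]{GK} or \cite[Chapters~3 and~9]{Simon}.
\end{enumerate}

We also use the following observation. Let $A\in\Lop(X,Y)$, $B\in\Lop(Y,X)$ and $\lambda\ne0$. Then $A$ maps $\ker(\lambda I-BA)^k$ injectively into $\ker(\lambda I-AB)^k$, and $B$ does the same in the opposite direction. Therefore
\begin{equation}\label{eq:related}
 \text{$BA$ and $AB$ have the same nonzero eigenvalues, with multiplicity.}
\end{equation}

\begin{lemma}\label{lem:transfer}
Given $S,T\in\W(X,X)$, there are Hilbert--Schmidt operators $S_0,T_0$ on a Hilbert space with the following property. If $p$ is a polynomial in two noncommuting variables without constant term, then $p(S,T)$ has compact square and has the same nonzero eigenvalues, with multiplicity, as $p(S_0,T_0)$.
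\end{lemma}

\begin{proof}
We first recall why every $U\in\W(X,X)$ is $2$-summing. Assume that $\norm U_\W<1$, and let $A\colon\ell_2\to X$ be a contraction. For $k\ge0$, choose $F_k$ with $\rank F_k<2^k$ and $\norm{UA-F_k}\le2^{-k}$. Then $F_0=0$ and $UA=\sum_{k\ge0}G_k$, where $G_k=F_{k+1}-F_k$. If $P_k$ is the orthogonal projection onto $(\ker G_k)^\perp$, then
\[
 \sum_j\norm{G_ke_j}^2\le\norm{G_k}^2\sum_j\norm{P_ke_j}^2
 =\norm{G_k}^2\rank G_k\le9\cdot2^{-k}.
\]
Minkowski's inequality gives $(\sum_j\norm{UAe_j}^2)^{1/2}\le3\sum_{k\ge0}2^{-k/2}$, as required.

It follows that $x\mapsto(Sx,Tx)$ is $2$-summing from $X$ to $X\oplus X$. By (F3), we can write $S=V_1J$ and $T=V_2J$ with the same $2$-summing operator $J\colon X\to H$. The operators $S_0=JV_1$ and $T_0=JV_2$ are Hilbert--Schmidt. For each $p$ there is $V\in\Lop(H,X)$ such that
\[
 p(S,T)=VJ,\qquad p(S_0,T_0)=JV.
\]
Indeed, for a monomial take $V=V_{i_1}JV_{i_2}\cdots JV_{i_m}$, and extend by linearity. Since $JV$ is compact, so is $(VJ)^2=V(JV)J$. The assertion on eigenvalues is \eqref{eq:related}.
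\end{proof}

In particular, (F2) applies to every $T\in\W(X,X)$. Since $n^n/n!\le\mathrm e^n$, it gives $|\lambda_{2n-1}(T)|\le\sqrt2\,\mathrm e^2\norm T_\W/n$, and hence
\begin{equation}\label{eq:eig}
 |\lambda_n(T)|\le C_0\norm T_\W/n\qquad(n\ge1).
\end{equation}
Thus the product
\[
 d_T(w)=\prod_{n=1}^\infty E(w\lambda_n(T))\qquad(w\in\C)
\]
converges absolutely.

\begin{lemma}\label{lem:type}
There is an absolute constant $L$ with the following property. If $S$, $T$ and $R=S+T$ belong to the unit ball of $\W(X,X)$, then
\[
 |d_S(w)\,d_T(w)\,d_R(-w)|\le e^{L|w|}\qquad(w\in\C).
\]
\end{lemma}

\begin{proof}
Fix $w\ne0$, and let $K_w$ be as in \eqref{eq:identity}. We claim that
\begin{equation}\label{eq:three}
 d_S(w)\,d_T(w)\,d_R(-w)=\prod_{n=1}^\infty(1+\lambda_n(K_w)).
\end{equation}
By Lemma~\ref{lem:transfer}, it suffices to prove this when $S,T$ are arbitrary Hilbert--Schmidt operators on a Hilbert space. If $S$ and $T$ are matrices, the left side equals
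\[
 \det(I-wS)\det(I-wT)\det(I+wR)\,e^{w(\tr S+\tr T-\tr R)},
\]
which is $\det(I+K_w)$ by \eqref{eq:identity}. This proves \eqref{eq:three} for operators of finite rank. Now approximate $S$ and $T$ by such operators in the Hilbert--Schmidt norm. Each term of $K_w$ has at least two factors, so the corresponding operators converge to $K_w$ in the trace norm. The claim follows from (F4).

We estimate the right side of \eqref{eq:three} in the original space $X$. Put $r=|w|$ and $\psi(t)=2t^2+t^3$. By (F1),
\[
 x_{7n-6}(K_w)\le r^2x_{2n-1}(ST)+r^2x_{2n-1}(R^2)+r^3x_{3n-2}(STR)\le\psi(r/n).
\]
Hence $x_j(K_w)\le\psi(7r/j)$ for all $j$, and consequently
\[
 x_j(K_w)\le(n/j)^3\,\psi(7r/n)\qquad(1\le j\le n).
\]
Using (F2) and $n^n/n!\le\mathrm e^n$, we get
\[
 |\lambda_{2n}(K_w)|\le|\lambda_{2n-1}(K_w)|\le c\,\psi(7r/n),\qquad c=\sqrt2\,\mathrm e^4.
\]
Since $\psi$ is increasing,
\begin{align*}
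 \sum_{n=1}^\infty\log\big(1+|\lambda_n(K_w)|\big)
 &\le2\int_0^\infty\log\big(1+c\,\psi(7r/t)\big)\,dt\\
 &=14r\int_0^\infty\log\big(1+2ct^{-2}+ct^{-3}\big)\,dt.
\end{align*}
The last integral is finite, and we take $L$ to be $14$ times its value.
\end{proof}

The next lemma is a quantitative form of one half of Lindel\"of's theorem \cite{Lindelof}; see also \cite[Section~2.10]{Boas}. We give a direct proof.

\begin{lemma}\label{lem:lindelof}
Let $L,M>0$, and let $(\nu_n)_{n\ge1}$ be complex numbers with $|\nu_n|\le M/n$. If $f(w)=\prod_nE(w\nu_n)$ satisfies $|f(w)|\le e^{L|w|}$ on $\C$, then
\[
 \Big|\sum_{n=1}^N\nu_n\Big|\le3L+6M\qquad(N\ge1).
\]
\end{lemma}

\begin{proof}
Put $s=\sum_{n\le N}\nu_n$ and $\rho=N/(6M)$, and write
\[
 f(w)=e^{sw}P(w)Q(w),\qquad P(w)=\prod_{n\le N}(1-w\nu_n),\quad Q(w)=\prod_{n>N}E(w\nu_n).
\]
Choose $a\in\C$ with $|a|=2\rho$ and $sa=2\rho|s|$. The function $P(w)/(w-a)^N$ is holomorphic outside the disk $|w-a|<\rho$, including at infinity, and its modulus at $0$ is $(2\rho)^{-N}$. By the maximum principle, there is a point $w$ such that
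\[
 |w-a|=\rho,\qquad |P(w)|\ge2^{-N}.
\]
At this point $\re(sw)\ge\rho|s|$ and $|w|\le3\rho$. In particular, $|w\nu_n|\le N/(2n)\le1/2$ for $n>N$. For $|z|\le1/2$ we have
\[
 \log|E(z)|=-\re\sum_{m\ge2}\frac{z^m}m\ge-|z|^2,
\]
so $\log|Q(w)|\ge-\sum_{n>N}N^2/(4n^2)\ge-N/4$. Altogether,
\[
 \rho|s|-N\log2-N/4\le\log|f(w)|\le3L\rho.
\]
Since $\log2+1/4<1$, this gives $|s|\le3L+N/\rho=3L+6M$.
\end{proof}

\begin{lemma}\label{lem:defect}
The estimate \eqref{eq:defect} holds with $C=6L+36C_0$.
\end{lemma}

\begin{proof}
After scaling, we may assume that $\norm S_\W+\norm T_\W=1/2$. By (F1), the operators $S$, $T$ and $R=S+T$ then lie in the unit ball of $\W(X,X)$. Define
\[
 \nu_{3n-2}=\lambda_n(S),\qquad \nu_{3n-1}=\lambda_n(T),\qquad \nu_{3n}=-\lambda_n(R).
\]
Then $|\nu_n|\le3C_0/n$ by \eqref{eq:eig}, and $\prod_nE(w\nu_n)=d_S(w)d_T(w)d_R(-w)$. Lemmas~\ref{lem:type} and~\ref{lem:lindelof} give $|\sum_{n\le3N}\nu_n|\le3L+18C_0$, which is the assertion.
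\end{proof}

\section{Proof of Theorem A}

\begin{proof}
We begin with the inequality that reduces the real case to the complex one. If $X,Y$ are real and $T\in\Lop(X,Y)$, then
\begin{equation}\label{eq:complexification}
 x_n(T_\C)\le x_n(T)\qquad(n\ge1).
\end{equation}
To see this, let $A\colon\ell_2(\C)\to X_\C$ be a contraction and let $\varepsilon>0$. As a real space, $\ell_2(\C)$ is isometric to $\ell_2(\R)$, and $\re A$ is a real-linear contraction from it into $X$. So there is a real-linear $F\colon\ell_2(\C)\to Y$ of rank less than $n$ with $\norm{T\re A-F}\le x_n(T)+\varepsilon$. The map $\widetilde Fv=Fv-iF(iv)$ is complex-linear and takes values in the complexification of the range of $F$. Its complex rank is therefore less than $n$. By \eqref{eq:cnorm}, a complex-linear operator into $Y_\C$ has the same norm as its real part. Hence $\norm{T_\C A-\widetilde F}=\norm{T\re A-F}$, and \eqref{eq:complexification} follows.

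Next we record the properties of the sums $\sigma_N$, writing $O(1)$ for a quantity bounded in $N$. Consider two eigenvalue lists of the same operator $T$ on a complex space, and let $M=C_0\norm T_\W$. By \eqref{eq:eig}, the eigenvalues of modulus greater than $M/N$ occur among the first $N$ terms of both lists. The other terms contribute at most $M$ to each partial sum. Thus a change of order alters $\sigma_N(T)$ by at most $2M$.

Over $\C$, the following relations now hold for $S,T\in\W(X,X)$, scalars $\alpha,\beta$, operators $A\in\W(X,Y)$ and $B\in\Lop(Y,X)$, and $F$ of finite rank:
\begin{gather}
 \sigma_N(\alpha S+\beta T)=\alpha\sigma_N(S)+\beta\sigma_N(T)+O(1),\label{eq:p1}\\
 \sigma_N(BA)=\sigma_N(AB)+O(1),\label{eq:p2}\\
 \sigma_N(F)=O(1),\qquad \sigma_N(D)=\log N+O(1),\label{eq:p3}\\
 |\sigma_N(T)|\le C_0\norm T_\W(1+\log N).\label{eq:p4}
\end{gather}
Relation \eqref{eq:p1} follows from Lemma~\ref{lem:defect}, because $(\alpha\lambda_n(S))_n$ is an eigenvalue list of $\alpha S$. Relation \eqref{eq:p2} follows from \eqref{eq:related}. For \eqref{eq:p3}, note that $F$ has finitely many nonzero eigenvalues and that $\lambda_n(D)=1/n$. Finally, \eqref{eq:p4} follows from \eqref{eq:eig}.

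Complexification respects real linear combinations, products and finite rank, and $\lambda_n(D_\C)=1/n$. Taking real parts and using \eqref{eq:complexification}, we obtain \eqref{eq:p1}--\eqref{eq:p4} and the bound on changes of order over $\R$ as well.

By the Hahn--Banach theorem, there is a linear functional $\omega$ on $\ell_\infty(\K)$ with $\omega(\mathbf 1)=1$ and $|\omega(u)|\le\limsup_N|u_N|$. Any extended limit will do. Define
\[
 \tau_X(T)=\omega\left(\left(\frac{\sigma_N(T)}{\log N}\right)_{N\ge2}\right).
\]
The functional $\omega$ annihilates every sequence of the form $O(1)/\log N$. So \eqref{eq:p1}--\eqref{eq:p4} show that $\tau$ is a singular trace with $\tau_{\ell_2}(D)=1$ and $|\tau_X(T)|\le C_0\norm T_\W$.

It remains to show that $\tau$ is spectral. For $b\in Z$, put $\beta_n=b_k$ when $n\in I_k$. Then $\beta_n=O(1/n)$, so
\[
 \varphi(b)=\omega\left(\left(\frac1{\log N}\sum_{n=1}^N\beta_n\right)_{N\ge2}\right)
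\]
defines a linear functional on $Z$. Let $T\in\W(X,X)$, $M=C_0\norm T_\W$ and $b=b(T)$. For $n\in I_k$, both $|\mu_n(T)|$ and $|b_k|$ are at most $M2^{-k}$; in particular, $b\in Z$. The sequences $(\beta_n)$ and $(\mu_n(T))$ have equal sums over each block $I_k$. Hence, for $N\in I_k$,
\[
 \Big|\sigma_N(T)-\sum_{n=1}^N\beta_n\Big|=\Big|\sum_{n=2^k}^N(\mu_n(T)-\beta_n)\Big|\le2M.
\]
Therefore $\tau_X(T)=\varphi(b(T))$.
\end{proof}

\section{Proof of Theorem B}

\begin{proof}
By \eqref{eq:p4}, the sequence $(\sigma_N(T)/\log N)_{N\ge2}$ is bounded. The quotient norm of its class is the upper limit of the moduli of its terms, which is at most $C_0\norm T_\W$. A change of order among eigenvalues of equal modulus alters $\sigma_N(T)$ by $O(1)$, and so leaves the class unchanged. Dividing \eqref{eq:p1}--\eqref{eq:p3} by $\log N$ gives the linearity of $\Psi_X$, the identity $\Psi_X(BA)=\Psi_Y(AB)$, and the values $\Psi_X(F)=0$ and $\Psi_{\ell_2}(D)=[\mathbf 1]$.
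\end{proof}

\end{document}
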